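# Phase Coexistence in Lattice Loss Networks with Dynamic Alternative Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a station at each vertex of the triangular lattice, or of another finite-range lattice in dimension $d\ge2$, and give each link $K$ circuits. Calls arrive to each link at rate $\alpha K$ and last for an exponential time of mean $1$. A call which finds its link full tries one two-link path, drawn from a routing table. Bistability of this scheme is classical in mean-field limits. We prove that it also occurs on the lattice itself, as a phase transition of the exact dynamics.

Suppose that the table spreads overflow traffic and seldom routes it via a station south of both end points. For every $\alpha$ in an interval $(\alpha_0,1)$ and all large $K$, the infinite network has two translation-invariant equilibria. One loses an exponentially small proportion of calls. The other loses a proportion bounded below independently of $K$. On the torus of side $L$, the mixing time is at least $e^{cL}$.

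The congested equilibrium requires no directional preference, and exists under uniform rerouting too. Finally, a trunk reservation depending on $\alpha$ but not on $K$ restores uniqueness and logarithmic mixing, whereas no fixed reservation does so for all $\alpha<1$.

*Keywords:* loss network, dynamic alternative routing, phase transition, Toom stability, mixing times

*MSC 2020:* 60K35, 60K30; 90B15, 90B18

## 1 Introduction to Model, Main Results and Outline

### 1.1 Introduction to Model

Fix $d\ge2$ and a finite, non-empty, symmetric set $S\subseteq\mathbb Z^d\setminus\{0\}$. Two stations $x,y\in\mathbb Z^d$ are joined by a link when $y-x\in S$. We assume that every link lies in a triangle. A *routing table* $p$ assigns to each link $e=xy$, in a translation-invariant way, a probability distribution $p(e,\cdot)$ on the common neighbours of $x$ and $y$.

> Each link has $K$ circuits and receives calls at rate $\alpha K$. A call to $e=xy$ takes a circuit of $e$ if one is free. If $e$ is full, the call draws $z$ from $p(e,\cdot)$. It then takes one circuit on each of $xz$ and $zy$ if both have more than $\sigma$ free circuits, and is lost otherwise. Each call ends at rate $1$, releasing all its circuits together.

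Here $\alpha$ is the *traffic intensity* and $\sigma\ge0$ is the *trunk reservation*; the basic model has $\sigma=0$. The state records the number of calls on each one- or two-link route. We consider the process on $\mathbb Z^d$ and on the torus $\mathbb Z_L^d$. We write $t_{\rm mix}(\varepsilon)$ for the worst-case total variation mixing time on the torus.

Two properties of a table will matter.

**Spreading.** Let $p_0>0$. Write $e\to f$ if $f$ lies on the alternative route of $e$ via some $z$ with $p(e,z)\ge p_0$. Say that $e$ *leads to* $f$ if there is a directed path from $e$ to $f$. The table is *$p_0$-spreading* if, for some $w\in\mathbb Z^d$, every link at the station $0$ leads to every link at every station of $w+\{-1,0,1\}^d$.

**Downhill probability.** A *height function* is a linear map $H:\mathbb Z^d\to\mathbb Z$ with no zero in $S$. A choice $z$ for the link $xy$ is *downhill* if $H(z)<H(x)\wedge H(y)$. Write $q(p)$ for the largest probability, over all links, of a downhill choice.

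**Example (triangular lattice).** Take $S=\pm\{(1,0),(0,1),(1,1)\}$ and $H(x)=x_1+x_2$, and think of $H$ as latitude. Let $a_x,b_x,c_x$ be the links from $x$ to $x+(1,0)$, $x+(0,1)$, $x+(1,1)$. Each link has two alternative routes. Let $c_x$ choose between them with a fair coin. Let $a_x$ and $b_x$ choose the southern one with probability $q\le\frac12$. Thus $q(p)=q$, and $q=\frac12$ is uniform rerouting. With $p_0=\frac12$,
$$a_x\to c_x,\ b_{x+(1,0)};\qquad b_x\to c_x,\ a_{x+(0,1)};\qquad c_x\to a_x,\ b_x .$$
So all these tables are $\frac12$-spreading, with $w=(2,2)$.

### 1.2 Statement of Results

An *equilibrium* is a translation-invariant stationary law of the network on $\mathbb Z^d$. For an equilibrium $\Pi$, let $\mathrm{Loss}(\Pi)$ be the probability that a call to a uniformly chosen link at the origin is lost.

**Theorem A (Phase Coexistence).** *Fix $S$, $\sigma\ge0$ and $p_0>0$. There exist $\alpha_0<1$ and $b>0$ with the following property. For every height function and every $\delta>0$, there exist $c>0$ and $K_0$ such that the following hold whenever $\alpha\in(\alpha_0,1-\delta]$, $K\ge K_0$ and $p$ is $p_0$-spreading with $q(p)\le\delta/(20|S|)$.*

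- *Two Phases. There are equilibria $\Pi^-$ and $\Pi^+$ with*
$$\mathrm{Loss}(\Pi^-)\le e^{-cK}\qquad\text{and}\qquad \mathrm{Loss}(\Pi^+)\ge b.$$
- *Slow Mixing. For all $\varepsilon\in(0,\frac12)$ and all sufficiently large $L$, we have $t_{\rm mix}(\varepsilon)\ge e^{cL}$.*

On the triangular lattice this covers every $q\le(1-\alpha)/120$. For fixed large $K$, the two phases coexist on an open set of traffic intensities and tables, so no parameter needs tuning.

The bound on $q(p)$ is used only for $\Pi^-$. The next result applies, in particular, to uniform rerouting on the triangular lattice.

**Theorem B (Congestion Below Capacity).** *Fix $S$, $\sigma\ge0$ and $p_0>0$. There exist $\alpha_0<1$, $b>0$ and $K_1$ such that, for all $\alpha\in(\alpha_0,1]$, all $K\ge K_1$ and every $p_0$-spreading table, there is an equilibrium $\Pi^+$ with $\mathrm{Loss}(\Pi^+)\ge b$.*

Without rerouting, the loss is exponentially small in $K$ for $\alpha<1$, and of order $K^{-1/2}$ for $\alpha=1$.

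Theorem A allows any fixed reservation. The transition disappears when the reservation is instead chosen after the traffic intensity.

**Theorem C (Trunk Reservation).** *Let $\alpha<1$ and $\sigma\ge\frac2{1-\alpha}\log\frac{4|S|}{1-\alpha}$. There is a constant $C$ such that the following hold for all sufficiently large $K$ and every table.*

- *Uniqueness. The network on $\mathbb Z^d$ has a unique stationary law, and converges to it from every initial state.*
- *Fast Mixing. For all $\varepsilon\in(0,1)$ and all sufficiently large $L$, we have $t_{\rm mix}(\varepsilon)\le C\log L$.*

**Proof References.** Theorems B, A and C are proved in §5, §6 and §7, respectively. △

We do not determine the best $\alpha_0$ or the exact order of the mixing time in Theorem A. We also do not decide whether two phases coexist under uniform rerouting.

### 1.3 Mechanism and Outline of Proof

Both phases come from one conservation law: a rerouted call between $x$ and $y$ still takes exactly one circuit at $x$.

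*Why congestion persists.* Slow time down by a factor $K$, and take $\alpha$ close to $1$. By the conservation law, the total free capacity at a station is pushed upwards only when a call is lost. A loss needs two nearby links to be almost full at once. We show that keeping the total non-negative for a time $T$ then costs at least order $\sqrt T\log T$ overflows, with positive probability. Free capacities fluctuate only by order $\sqrt T$. The extra logarithm lets one congested region fill two others.

*Why congestion need not start.* Suppose that overflow hardly ever travels downhill. A link can then be full only if overflow began to reach it from below a macroscopic time ago and was still reaching it very recently. So a burst of congestion shortens at each step uphill, and dies out.

*Stability.* Each mechanism erodes islands of the opposite phase, as in Toom's theorem. However, a gap in the congested phase deepens while it lasts, and takes correspondingly longer to refill. The resulting automaton has memory of order $K$, while its noise does not decrease with $K$. In §4 we prove a stability result which allows such memory. It applies to both phases.

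## 2 Previous Work and Comparison

### 2.1 Previous Work

Gibbens, Hunt and Kelly [GHK90] found bistability in the differential equation describing a large, fully connected network. Crametz and Hunt [CH91] and Graham and Méléard [GM93] justified this limit with the graph structure retained. Martirosyan and Robert [MR18] analysed its fixed points for large $K$. Brightwell and Luczak [BL13] studied the finite network in equilibrium at low and high arrival rates.

Our starting point is the work of Olesker-Taylor [Ole22] on a mean-field approximation with $n$ exchangeable links. For large $K$, it shows that mixing is exponentially slow in $n$ when $\alpha\in(\alpha_c,1)$, where $\alpha_c\approx0.937$. It also shows that a reservation independent of $K$ removes this regime.

The closest spatial result is due to Anantharam [Ana91]. He introduced a lattice caricature of the model in order to retain the geometry of the network, and derived an integro-differential equation in the limit of long interaction range.

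Phase transitions are known for reversible loss networks on lattices and trees; see [Kel91, RSZM02]. Networks with fixed routes, or with repacking of calls in progress, have product-form equilibria [ZZ09], and so can be treated as Gibbs measures. Alternative routing without repacking has no such description.

### 2.2 Comparison and Sources of the Methods

To our knowledge, Theorem A is the first proof of multiple equilibria for alternative routing without repacking on a lattice. The degree is fixed, two-link calls are never split, and no independence between links is assumed. Theorem C is the lattice counterpart of the reservation theorem in [Ole22].

Stability through erosion is due to Toom [Too80]; see also [BS88, Gác21, SST22]. Bennett and Grinstein [BG85] observed that it produces coexistence on open parameter sets. Our proof uses a weighted two-point function and a cluster exploration, in the spirit of Aizenman and Newman [AN84], in place of contours.

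The logarithm in Lemma 5.3 is related to the theorem of Reiman and Williams [RW88] that a semimartingale reflecting Brownian motion must have a completely-$\mathcal S$ reflection matrix. Lemma 3.3 plays the role of the domination theorem of [LSS97]. In §7 we use path coupling [BD97].

## 3 Preliminaries

### 3.1 Notation and Terminology

From now on $\alpha\le1$, and **time is slowed by a factor $K$**: calls arrive to each link at rate $\alpha$ and end at rate $1/K$. Unless stated otherwise we work on a large torus. Positive constants $c,C$ may change from line to line.

Write $\mathcal L$ for the generator, $m_e$ for the number of free circuits on $e$, and $\iota_e$ for the current rate at which rerouted calls are accepted onto $e$. Then
$$\mathcal Lm_e=1-\alpha-m_e/K+\alpha\mathbf 1\{m_e=0\}-\iota_e. \tag{3.1}$$
Only the links sharing a triangle with $e$ contribute to $\iota_e$. There are at most $2|S|$ of them.

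**Clocks.** Sample the choice $z$ for every arrival in advance. A link $e$ has an *arrival clock* for each $z$, and a *departure clock* for each of its routes, direct or alternative. We locate all these clocks at one end point of $e$. Each clock has rate at most $1$, and no two ring together.

Let $M^\gamma$ be the compensated counting process of the clock $\gamma$. For a function $F$ of the free capacities, let $\nabla_\gamma F$ be its increment when $\gamma$ rings. Then
$$F(t)-F(s)=\int_s^t\mathcal LF(u)\,du+\sum_\gamma\int_s^t\nabla_\gamma F(u-)\,dM^\gamma_u. \tag{3.2}$$

**Cells.** Given $T>0$, *window $n$* is the interval $[nT,(n+1)T]$. The *fluctuation* of a process in a window is the difference between its supremum and infimum there. Given $\ell\in\mathbb N$, put $J=\lfloor L/\ell\rfloor$ and $\ell'=L/J\in[\ell,2\ell)$. Tile the torus by the *cubes*
$$Q_v=\mathbb Z^d\cap\ell'\big(v+[0,1)^d\big),\qquad v\in\mathbb Z_J^d.$$
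A *cell* is a pair $(v,n)$ with $0\le n<N$, where $N$ is a time horizon. We identify the set of cells with $\mathbb T=\mathbb Z_J^d\times\mathbb Z_N$, with the sup-distance.

### 3.2 Stochastic Domination

The martingales in (3.2) depend on the state of the whole network. The following notion lets us compare their deviations with independent noise.

Let $\mathcal C$ be a set of clocks. An event $A$ has *price at most $\eta$ on $\mathcal C$ in window $n$* if there is a $[0,1]$-valued càdlàg supermartingale of finite variation which

- equals $\eta\wedge1$ up to time $nT$, and is constant from time $(n+1)T$;
- jumps only when a clock of $\mathcal C$ rings;
- ends at $1$ on $A$.

Prices are subadditive, since we can add such processes and truncate at $1$. The price *on the cell* $(v,n)$ refers to the clocks located in $Q_v$, in window $n$.

**Lemma 3.1.** *Let $Z_1,\dots,Z_k$ be bounded non-negative càdlàg supermartingales of finite variation, no two of which jump together. Let $F:[0,\infty)^k\to\mathbb R$ be continuous, increasing and concave in each variable separately. Then $F(Z_1,\dots,Z_k)$ is a supermartingale.*

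*Proof.* By mollifying, we may assume that $F$ is smooth. The change of variables formula writes the increment of $F(Z)$ as $\sum_i\int\partial_iF(Z_-)\,dZ_i$ plus a sum of jump corrections. The integrals are supermartingales, as $\partial_iF\ge0$. Each correction is non-positive, because only one coordinate jumps. ∎

In particular, suppose that $A$ and $A'$ have prices at most $\eta,\eta'\le1$ on disjoint sets of clocks. On the union of these sets, $A\cap A'$ has price at most $\eta\eta'$, and $A\cup A'$ has price at most $1-(1-\eta)(1-\eta')$.

**Lemma 3.2.** *Let $\theta>0$, and let $G$ be predictable with $\theta|G|\le1$ and $\int G^2dt\le v$ on window $n$. The event that $\int G\,dM^\gamma$ has fluctuation greater than $y$ in this window has price at most $2e^{\theta^2v-\theta y/2}$ on $\{\gamma\}$.*

*Proof.* Start the integrals at time $nT$. Since $e^x-1-x\le x^2$ for $|x|\le1$, the two processes $\exp(\pm\theta\int G\,dM^\gamma-\theta^2\int G^2dt)$ are supermartingales. On the event, one of them exceeds $e^{\theta y/2-\theta^2v}$. Stop each at this level, rescale and truncate. ∎

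Call a field $\xi:\mathbb T\to\mathbb N_0$ *$\eta$-sparse* if it is stochastically dominated by an independent field in which each variable is at least $k$ with probability at most $\eta^k$, for all $k\ge1$.

**Lemma 3.3.** *Let $\eta<\frac12$ and $\Delta\in\mathbb N$. Let $\zeta:\mathbb T\to\mathbb N_0$ be such that $\{\zeta(u)\ge k\}$ has price at most $\eta^k$ on the cell $u$, for all $u$ and all $k\ge1$. Then*
$$\xi(u)=\max_{|u'-u|\le\Delta}\zeta(u')$$
*is $D(2\eta)^{1/D}$-sparse, where $D=(2\Delta+1)^{d+1}$.*

*Proof.* By truncation, we may assume that $\zeta\le k_0$. Let $Z_{u,k}$ be the given supermartingales, and put $Z_u=\sum_{k=1}^{k_0}(2\eta)^{-k}Z_{u,k}$. This starts below $1$. It ends at or above $(2\eta)^{-\zeta(u)}$ if $\zeta(u)\ge1$.

For $z\ge0$, define a law $\nu_z$ on $\mathbb N_0$ by $\nu_z[k,\infty)=1\wedge z(2\eta)^k$ for $k\ge1$. For bounded increasing $f$, the function $F(z)=\int f\,d\bigotimes_u\nu_{z_u}$ satisfies the hypotheses of Lemma 3.1. Hence
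$$\mathbb Ef(\zeta)\le\mathbb EF(Z(\infty))\le F(1,\dots,1).$$
So $\zeta$ is dominated by independent geometric variables of ratio $2\eta$.

Write the geometric variable at $u'$ as the minimum of $D$ independent geometric variables of ratio $(2\eta)^{1/D}$. Assign a different one of these to each $u$ within distance $\Delta$ of $u'$. Then $\xi(u)$ is at most the maximum of the variables assigned to $u$, and these maxima are independent. ∎

## 4 Stability of Erosion with Unbounded Memory

### 4.1 Set-Up and Statement

Fix $\tau\in\mathbb Z^{d+1}$, equal to either $0$ or $(0,\dots,0,1)$. Fix finite non-empty sets $\mathsf L,\mathsf R\subseteq\mathbb Z^{d+1}$ and real linear functionals $g,h$ such that
$$g=-1\text{ on }\mathsf L\cup\mathsf R,\qquad h\le-1\text{ on }\mathsf L,\qquad h\ge1\text{ on }\mathsf R,\qquad g(\tau)=h(\tau)=0. \tag{4.1}$$
For a set $B\subseteq\mathbb T$ and a function $a:\mathbb T\to\mathbb N_0$, define
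$$\mathcal E(B)=\{u: B\text{ meets both }u+\mathsf L\text{ and }u+\mathsf R\},$$
$$\mathrm{Park}(a)=\Big\{u:\ \sum_{i=0}^{j-1}a(u-i\tau)\ge j\text{ for some }j\ge1\Big\}.$$

The second set has the usual parking description. Release $a(u)$ cars from each $u$, one at a time and in any order. Each car drives in steps of $\tau$ to the first vacant point, and disappears if there is none. Then $\mathrm{Park}(a)$ is the final occupied set. For $\tau=0$ it is simply $\{a\ge1\}$.

Given $\xi:\mathbb T\to\mathbb N_0$, put
$$\Psi(B)=\mathrm{Park}\big(5\cdot\mathbf 1_{\mathcal E(B)}+5\xi\big),\qquad \mathsf B(\xi)=\bigcup_{r\ge0}\Psi^r(\varnothing).$$
Thus $\mathsf B(\xi)$ is the least fixed point of $\Psi$. It is increasing in $\xi$.

**Proposition 4.1.** *There are $\eta_0,c,C>0$, depending only on the data in (4.1), such that the following holds. If $C\le J\le N\le e^{cJ}$ and $\xi$ is $\eta$-sparse with $\eta\le\eta_0$, then $\mathbb P(u\in\mathsf B(\xi))\le C\eta$ for every $u\in\mathbb T$.*

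### 4.2 Components

Replacing $\xi$ by $\xi\wedge N$ does not change $\Psi$. By monotonicity, we may therefore assume that $\xi$ is generated as follows. Each *grain* $(u,k)$, with $1\le k\le N$, is present independently with probability $\eta^k$. Then $\xi(u)$ is the sum of the sizes $k$ of the grains present at $u$.

We first work on the cover $\Gamma=\mathbb Z^{d+1}/\mathbb ZN\tau$, where $g$ and $h$ are well defined. A *lane* is an orbit of translation by $\tau$. It is a single point or a cycle of length $N$.

Fix $u_*\in\Gamma$ and $r\ge0$. Let $\Lambda$ be the union of the lanes through the points $u_*+s_1+\dots+s_i$, where $0\le i\le r$ and $s_1,\dots,s_i\in\mathsf L\cup\mathsf R$. Membership of $u_*$ in $\Psi^r(\varnothing)$ and in $\Psi^{r+1}(\varnothing)$ depends only on the set $\mathcal G$ of grains present in $\Lambda$. Define the *generation* of a point $u$ to be $r+g(u)-g(u_*)$. The points of $\Lambda$ have generations $0,\dots,r$.

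For a set $X$ of grains in $\Lambda$, let $\xi_j^X$ be the field generated by its grains of generation $j$. Put $B^X_{-1}=\varnothing$ and
$$a_j^X=5\cdot\mathbf 1_{\mathcal E(B^X_{j-1})}+5\xi_j^X,\qquad B_j^X=\mathrm{Park}(a_j^X).$$
These are supported on generation $j$, and are increasing in $X$.

Let $R\ge1$ be the diameter of $\mathsf L\cup\mathsf R$. Disjoint sets of grains $X,X'$ are *$j$-separated* if $B_i^X$ and $B_i^{X'}$ are more than $R$ apart for all $i\le j$. In this case, by induction on $i$,
$$B_i^{X\cup X'}=B_i^X\cup B_i^{X'}\quad(i\le j),\qquad a_i^{X\cup X'}=a_i^X+a_i^{X'}\quad(i\le j+1). \tag{4.2}$$

Separation passes to subsets. So $\mathcal G$ has a finest partition into pairwise $j$-separated parts, which we call its *$j$-components*. The following facts are immediate from monotonicity and (4.2).

- Each $j$-component is a union of $(j-1)$-components. A grain of generation greater than $j$ is a $j$-component by itself.
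- Adding grains to $\mathcal G$ can only enlarge components.
- A set $X\subseteq\mathcal G$ is a $j$-component if and only if it has only one $j$-component itself and is $j$-separated from $\mathcal G\setminus X$. The other components are then those of $\mathcal G\setminus X$.

Define $\kappa>0$ by $5|\mathsf L\cup\mathsf R|e^{-\kappa}=\frac14$, and put
$$a_j^\pm(X)=\sum_ua_j^X(u)e^{\pm\kappa h(u)},\qquad b_j^\pm(X)=\sum_{u\in B_j^X}e^{\pm\kappa h(u)}.$$
Using $\mathsf R$ for the sign $+$ and $\mathsf L$ for the sign $-$, we get
$$a_j^\pm(X)\le\tfrac14b_{j-1}^\pm(X)\quad\text{if $X$ has no grain of generation $j$.} \tag{4.3}$$

For $u$ of generation $j\in\{0,\dots,r\}$, let $W_u^\pm=e^{\mp\kappa h(u)}b_j^\pm(Y)$ if $u\in B_j^Y$ for a $j$-component $Y$. Let $W_u^\pm=0$ if there is no such $Y$. This is an increasing function of $\mathcal G$. Put
$$\chi=\max_{u,\pm}\mathbb EW_u^\pm .$$

**Lemma 4.2.** *For a $(j-1)$-component $X$, let $Y_X$ be the $j$-component containing it. There is a constant $C_1$, depending only on the data in (4.1), such that*
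$$\mathbb E\big[b_j^\pm(Y_X)\ \big|\ X\text{ is a $(j-1)$-component}\big]\le(1+C_1\chi)\,a_j^\pm(X).$$

*Proof.* Let $\mathcal G'=\mathcal G\setminus X$, and regard its cars of generation $j$ as already parked. To *inspect* a point $u$ is to reveal the $j$-component $Y'$ of $\mathcal G'$ with $u\in B_j^{Y'}$, if there is one. Treat the cars of $a_j^X$ one at a time, as follows.

1. Inspect the starting point of the car.
2. Drive it to the first point occupied neither by a revealed component nor by an earlier car of $X$.
3. If it parks, inspect all points of generation $j$ within distance $R$ of it.

The point where the car parks is not in $B_j^{\mathcal G'}$. Indeed, it is the starting point, or follows an earlier car, or follows a point of a revealed component. In the first two cases it has been inspected. In the third, it cannot belong to another component, by separation.

At the end, the union of $X$ and the revealed components is $j$-separated from the remaining grains. So it contains $Y_X$. Since $h(\tau)=0$, the cars of $X$ contribute at most $a_j^\pm(X)$ to its weight $b_j^\pm$.

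It remains to bound the weight revealed by one inspection. Condition on the history, and let $X'$ be the union of $X$ and the components revealed so far. The history says that $X'\subseteq\mathcal G$, that certain separations hold, and that certain points are vacant. Given $X'\subseteq\mathcal G$, this is a decreasing event in $\mathcal G\setminus X'$.

The new weight revealed at $u$ is at most $e^{\pm\kappa h(u)}W_u^\pm(\mathcal G\setminus X')$, which is increasing. Increasing and decreasing functions of independent variables are negatively correlated, by Harris's inequality [Har60]. So the conditional mean of the new weight is at most $e^{\pm\kappa h(u)}\chi$.

Each car causes boundedly many inspections, at points whose $h$-values are within a constant of its own. Summing over the cars proves the claim. ∎

**Lemma 4.3.** *There is $\eta_0>0$, independent of $r$ and $N$, such that $C_1\chi\le1$ for $\eta\le\eta_0$.*

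*Proof.* Take the sign $+$; the other is symmetric. Let $\mathcal O$ be a lane of generation $j$. Cars stay in their lane, so by (4.2)
$$\sum_{u\in\mathcal O}W_u^+\le\sum_{u\in\mathcal O}e^{-\kappa h(u)}\sum_Xa_j^X(u)\,b_j^+(Y_X),$$
where $X$ ranges over the $(j-1)$-components. The law of $\mathcal G$ is invariant under translation by $\tau$. Hence Lemma 4.2 gives
$$\mathbb EW_u^+\le(1+C_1\chi)\,\mathbb E\sum_Xe^{-\kappa h(u)}a_j^X(u)\,a_j^+(X).$$

Single grains of generation $j$ contribute at most $25\sum_kk^2\eta^k\le30\eta$ to the last expectation, for small $\eta$. For the other components, use (4.3) and $a_j^X(u)\le5\sum_{s\in\mathsf L}\mathbf 1\{u+s\in B_{j-1}^X\}$. They contribute at most
$$\tfrac54\sum_{s\in\mathsf L}e^{\kappa h(s)}\,\mathbb EW^+_{u+s}\le\chi/16.$$

Therefore $\chi\le(1+C_1\chi)(\chi/16+30\eta)$. In particular, $C_1\chi\le1$ implies $\chi\le70\eta$. There are finitely many possible grains, so $\chi$ is continuous in $\eta$. It vanishes at $\eta=0$. Any sufficiently small $\eta_0<1/(70C_1)$ thus works. ∎

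### 4.3 Proof of Stability

*Proof of Proposition 4.1.* Let $y=(u,k)$ be a grain of generation $0$. When it is present, let $Y_j$ be its $j$-component. By Lemmas 4.2 and 4.3, together with (4.3),
$$\mathbb E\big[b_j^\pm(Y_j);\,y\in\mathcal G\big]\le10k\eta^k\,2^{-j}e^{\pm\kappa h(u)}.$$
Since $\cosh\ge1$, it follows that $\mathbb E\big[|B_r^{Y_r}|;\,y\in\mathcal G\big]\le10k\eta^k2^{-r}$.

Suppose that $u_*\in\Psi^{r+1}(\varnothing)\setminus\Psi^r(\varnothing)$. Then $u_*\in B_r^Y$ for some $r$-component $Y$. This component contains a grain of generation $0$, as otherwise $B_r^Y\subseteq\Psi^r(\varnothing)$. The set $\Lambda$ has at most $C(r+1)^{d+1}$ lanes of generation $0$. Summing over their grains, and using invariance along lanes, gives
$$\mathbb P\big(u_*\in\Psi^{r+1}(\varnothing)\setminus\Psi^r(\varnothing)\big)\le C\eta(r+1)^{d+1}2^{-r}. \tag{4.4}$$

Let $r_0=\lfloor c'J\rfloor$, with $c'$ small. For $r\le r_0$, the set $\Lambda$ projects injectively to $\mathbb T$, so (4.4) holds on $\mathbb T$ too. Summing it over $r<r_0$ gives $\mathbb P(u_*\in\Psi^{r_0}(\varnothing))\le C\eta$. Summing it over $u_*$, with $r=r_0$, gives
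$$\mathbb P\big(\mathsf B(\xi)\ne\Psi^{r_0}(\varnothing)\big)\le C\eta J^dN(r_0+1)^{d+1}2^{-r_0}\le C\eta,$$
provided that $N\le e^{cJ}$ with $c$ small. ∎

## 5 The Congested Phase: $\alpha_0<\alpha\le1$

In this section the table is $p_0$-spreading. Constants depend only on $S$, $\sigma$ and $p_0$ unless indicated. This is possible because, given $S$, there are only finitely many possible relations $\to$. We prove the following result, and then deduce Theorem B.

**Theorem 5.1.** *There are $T\ge3$ and $c>0$ such that the following holds for $\alpha\in[1-1/T,1]$, $K\ge T$ and all large $L$. Start with every link full of direct calls. Then, for every link $e$ and every $n\le e^{cL}$,*
$$\mathbb P(e\text{ is full at some time in window }n)\ge\tfrac9{10}.$$

Throughout, $T$ is large, $\alpha\in[1-1/T,1]$ and $K\ge T$.

### 5.1 Transmission and Amplification of Overflow

The next two lemmas use a fixed list of *test integrands* for each clock $\gamma$. These are

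- the constant $1$;
- $\nabla_\gamma F$, for the functions $F=m_f$, $\mathbf 1_{A_i}$ and $\psi$ appearing in the two proofs;
- the processes $\widehat G_\gamma$ defined in (5.6).

Each clock has at most $C$ non-zero test integrands $G$. They satisfy $|G|\le C\sqrt T$ and $\int G^2dt\le CT$ on each window. Let $\omega(\gamma,n)$ be the largest fluctuation of the integrals $\int G\,dM^\gamma$ in window $n$. By Lemma 3.2, with $\theta=c/\sqrt T$,
$$\{\omega(\gamma,n)>y\sqrt T\}\text{ has price at most }Ce^{-cy}\text{ on }\{\gamma\}. \tag{5.1}$$

For $\Omega\ge\sqrt T$, call window $n$ *$\Omega$-quiet* near a link or station if $\omega(\gamma,n)\le\Omega$ for all clocks within graph distance $3$ of it. For a given window $n$, let $O_e$ be the time for which $e$ is full. Let $D_e=\big(m_e(nT)-m_e((n+1)T)\big)^+$ be the drop in its free capacity.

Let $M_e$ be the sum of $M^\gamma$ over the departure clocks of routes using $e$, minus the sum over the arrival clocks of $e$. While $e$ is not full, every arrival to $e$ is accepted directly. So on such an interval the increment of $m_e$ is at most that of $M_e(t)+(1-\alpha)t$. By considering the last time at which $e$ was full, we obtain, for $s\le t$ in one window,
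$$m_e(t)\le m_e(s)+2+(\text{fluctuation of }M_e). \tag{5.2}$$

**Lemma 5.2 (Transmission).** *If $e\to f$ and the window is $\Omega$-quiet near $f$, then $O_e\le C(O_f+D_f+\Omega)$.*

*Proof.* Let $f'$ be the other link of the alternative route. Put $j=2\sigma+2$ and $\Sigma=m_f\wedge(\sigma+1)+m_{f'}\wedge(\sigma+1)$. For $0\le i\le j$, define
$$A_i=\{m_e\le i,\ \Sigma\ge i\},\qquad A_{j+i}=\{m_e\le j-i,\ \Sigma=j\}.$$

From $A_i\setminus A_{i+1}$ the process enters $A_{i+1}$ at rate at least $\frac12$. For $i<j$, this happens through a departure from whichever of $f,f'$ has at most $\sigma$ free circuits. For $i\ge j$, it happens through an arrival to $e$. Hence
$$\mathcal L\mathbf 1_{A_{i+1}}\ge\tfrac12\mathbf 1_{A_i}-C\mathbf 1_{A_{i+1}}.$$
Let $t_i$ be the time spent in $A_i$. By (3.2), $t_i\le C(t_{i+1}+\Omega)$. So $O_e=t_0\le C(t_{2j}+\Omega)$.

On $A_{2j}$ we have $\iota_f\ge p_0/2$. Finally, (3.1) and (3.2) give $\int\iota_f\,dt\le O_f+D_f+C\Omega$. ∎

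For a station $x$, let $E^x$ be the set of links at $x$, and put $M_x=\sum_{e\in E^x}M_e$. Let $U_x$ be the set of links with both ends in the closed neighbourhood of $x$. Let $U_x^+\supseteq U_x$ be the set of links sharing a triangle with a link of $U_x$.

**Lemma 5.3 (Amplification).** *There is $c>0$ such that the following holds for every $\Xi\ge1$ and all $T\ge T_0(\Xi)$. Suppose that window $n$ is $\Xi\sqrt T$-quiet near $x$, and that*
$$\sum_{e\in E^x}m_e(nT)+M_x((n+1)T)-M_x(nT)\le-\sqrt T. \tag{5.3}$$
*Then $O_e\ge c\sqrt T\log T$ for some $e\in U_x^+$.*

*Proof.* Write $\Omega=\Xi\sqrt T$ and $O=\sum_{e\in U_x^+}O_e$. We may assume that $O\le\sqrt T\log T$. Define $\mu$ by
$$\frac1\mu=\sum_{\{f,f'\}\subseteq U_x,\ f\ne f'}\frac1{1+m_f+m_{f'}}.$$
Thus $\mu$ is small exactly when two links of $U_x$ are nearly full. As a function on $[0,\infty)^{U_x}$, it is increasing, its gradient is bounded and its Hessian is $O(1/\mu)$. It changes by a bounded factor along any jump.

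*Step 1: two links are rarely close to full together.* Fix distinct $f,f'\in U_x$, and let $\varrho=(1+m_f^2+m_{f'}^2)^{1/2}$. This function is convex and Lipschitz, with $\partial_f^2\varrho=(1+m_{f'}^2)/\varrho^3$.

Suppose that no link of $U_x^+$ is full. By (3.1), the first-order part of $\mathcal L\varrho$ is at least $-\varrho/K$. All Taylor remainders are non-negative. Those due to arrivals to $f$ and $f'$ contribute at least $\alpha/(2\varrho)$.

Now put $\psi=\sqrt T(1-e^{-\varrho/\sqrt T})$. Using $e^{-y}\ge1-y$, $ye^{-y}\le1$ and $K\ge T$, we find that in every state
$$\mathcal L\psi\ge\frac1{4\varrho}-\frac C{\sqrt T}-C\sum_{e\in U_x^+}\mathbf 1\{m_e=0\}.$$
Since $0\le\psi\le\sqrt T$, applying (3.2) over the window and summing over pairs gives
$$\int\frac{dt}\mu\le C(\Omega+O). \tag{5.4}$$

*Step 2: an almost conserved quantity.* Fix a smooth non-decreasing function $\varphi_0$, equal to $0$ on $(-\infty,\frac18]$ and to $1$ on $[\frac14,\infty)$. Let $\varphi(y)=\varphi_0(\log y/\log T)$. Then $0\le\varphi'(y)\le C/(y\log T)$ and $|\varphi''(y)|\le C/(y^2\log T)$. Put
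$$V=\sum_{e\in E^x}m_e\varphi_e,\qquad\text{where}\quad\varphi_e=\varphi(m_e+\mu).$$
Differentiation shows that the Hessian of $V$ is $O(1/(\mu\log T))$, and that
$$0\le\partial_fV-\varphi_f\mathbf 1\{f\in E^x\}\le C/\log T\qquad(f\in U_x).$$
By Taylor's theorem and (3.1),
$$\mathcal LV\le\frac CT+\sum_{e\in E^x}\varphi_e\big(\alpha\mathbf 1\{m_e=0\}-\iota_e\big)+\frac C{\log T}\Big(\frac1\mu+\sum_{f\in U_x}\mathbf 1\{m_f=0\}\Big).$$

We claim that the middle sum is non-positive. Suppose that some $e\in E^x$ has $m_e=0$ and $\varphi_e>0$. Then $\mu>T^{1/8}$, so every other link of $U_x$ has more than $\sigma$ free circuits. Every arrival to $e$ is therefore rerouted successfully. It takes a circuit on some $e'\in E^x$, and $\varphi_{e'}\ge\varphi(\mu)=\varphi_e$. This proves the claim. With (5.4), we obtain
$$\int\mathcal LV\,dt\le C+\frac{C(\Omega+O)}{\log T}. \tag{5.5}$$

*Step 3: the martingale part.* Write $M_x=\sum_\gamma a_\gamma M^\gamma$, with constant coefficients $a_\gamma$, and put $G_\gamma(t)=\nabla_\gamma V(t-)-a_\gamma$. This is bounded. It vanishes when $\mu\ge CT^{1/4}$ and no link of $U_x$ is full. By (5.4), for $T\ge T_0(\Xi)$,
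$$\int G_\gamma^2\,dt\le CT^{1/4}(\Omega+O)\le T^{4/5}.$$
So $T^{1/10}G_\gamma$ coincides on this window with the test integrand
$$\widehat G_\gamma(t)=T^{1/10}G_\gamma(t)\,\mathbf 1\Big\{\int_{nT}^tG_\gamma^2\,ds\le T^{4/5}\Big\}. \tag{5.6}$$
The martingale term of $V$ therefore differs from the increment of $M_x$ by at most $CT^{-1/10}\Omega$.

Since $0\le V\le\sum_{e\in E^x}m_e$, combining (3.2), (5.3) and (5.5) gives
$$0\le-\sqrt T+CT^{-1/10}\Omega+C+\frac{C(\Omega+O)}{\log T}.$$
For $T\ge T_0(\Xi)$, this forces $O\ge c\sqrt T\log T$. ∎

### 5.2 Blocks and Noise

**Blocks.** Iterate the spreading property $j$ times. This shows that every link at a station $y$ leads, in at most $C_2j$ steps, to every link at every station of $y+jw+[-j,j]^d$.

Take $\ell\ge|w|_\infty$. For each cube $Q_v$, choose a link $e_v$ at the station $y_v=\lceil\ell'v\rceil-2\ell w$. The *block* $\mathcal T_v$ is the set of links to which $e_v$ leads in at most $14C_2\ell$ steps. Every link at a station of $Q_v$ is reached in at most $2C_2\ell$ steps.

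Let $w_1$ and $w_2$ be obtained by adding the first and second unit vectors to $7w$. They are linearly independent, as one sees modulo $7$. For $x\in Q_v$ and $j=\lfloor7\ell'\rfloor-2\ell\in[5\ell,12\ell]$,
$$|y_{v+w_i}-x-jw|_\infty\le4\ell+|w|_\infty\le j.$$
So every link at $x$ leads to $e_{v+w_i}$ by a path inside $\mathcal T_v$. Call $v-w_1$ and $v-w_2$ the *parents* of $v$. We have shown the following.

> (★) If $v'$ is a parent of $v$, then every link at a station of $Q_{v'}$ leads to every link of $\mathcal T_v$, by a path of length at most $C\ell$ inside $\mathcal T_{v'}\cup\mathcal T_v$.

Call the cell $(v,n)$ *good* if every link of $\mathcal T_v$ is full at some time in window $n$, and *bad* otherwise. All cells with $n=0$ are good.

**Noise.** Call a station $x$ *calm* in window $n$ if $\omega(\gamma,n)\le y_0\sqrt T$ for every clock contributing to $M_x$. By (5.1), we can fix $y_0$ so that not being calm has price at most $\frac1{100}$ on these clocks.

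By (5.2), we can then fix $y_1$ with the following property. If $x$ is calm in window $n-1$, and each of its links is full at some time in that window, then $\sum_{e\in E^x}m_e(nT)\le(y_1-1)\sqrt T$. Call $x$ *lucky* in window $n$ if $M_x$ decreases by at least $y_1\sqrt T$ over that window.

If $x$ is unlucky, then one of two events occurs.

- One of the departure clocks contributing to $M_x$ has $\omega(\gamma,n)>y_0\sqrt T$.
- The number of arrivals to $E^x$ is less than its mean plus $(y_1+Cy_0)\sqrt T$.

By the central limit theorem, the second event has probability at most $1-2c_0$ for some $c_0>0$, uniformly for large $T$. The martingale of its conditional probabilities shows that its price on the arrival clocks is at most $1-2c_0$. By Lemma 3.1, being unlucky has price at most $1-c_0$.

In each cube choose $2k$ *trial stations* $x$, whose sets $U_x^+$ are disjoint and lie inside the cube. We can take $k\to\infty$ as $\ell\to\infty$. Say that the cell $(v,n)$ *fails* if either of the following holds.

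- Fewer than $k$ of its trial stations are calm in window $n$.
- We have $n\ge1$, at least $k$ of them are calm in window $n-1$, and none of those is lucky in window $n$.

By Lemma 3.1, the first event has price at most $4^k100^{-k}$ on the cell. For the second, select $k$ trial stations at time $nT$, all calm in window $n-1$ if possible, and multiply their supermartingales. This gives a price of at most $(1-c_0)^k$.

Let $\zeta(v,n)$ be the least integer $j\ge\mathbf 1\{(v,n)\text{ fails}\}$ such that $\omega(\gamma,n)\le(j+1)\Xi\sqrt T$ for all clocks in $Q_v$. Define $\xi$ from $\zeta$ as in Lemma 3.3. Here $\Delta\ge1$ is chosen so that the cubes within distance $\Delta$ of $v$ contain all clocks within graph distance $3$ of $\mathcal T_v$ or of its parents' blocks. This $\Delta$ does not depend on $\ell$.

Given $\eta>0$, we choose $\ell$ large, then $\Xi$ large, and finally $T$ large. By the price bounds above, (5.1) and Lemma 3.3, the field $\xi$ is then $\eta$-sparse.

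**Lemma 5.4 (Refilling).** *Suppose that $(v,n)$ is bad, that $\xi(v,n)=0$, and that $(v',n-1)$ is good for a parent $v'$ of $v$. Then some $f\in\mathcal T_v$ has $D_f\ge c_\ell\sqrt T\log T$ in window $n$, where $c_\ell>0$ does not depend on $T$.*

*Proof.* Neither $(v',n-1)$ nor $(v',n)$ fails. So some trial station of $Q_{v'}$ is calm in window $n-1$ and lucky in window $n$. It satisfies (5.3). Lemma 5.3 gives a link $e$ in $Q_{v'}$ with $O_e\ge c\sqrt T\log T$.

Since $(v,n)$ is bad, some link of $\mathcal T_v$ is never full in window $n$. Iterate Lemma 5.2 along the path from $e$ to this link given by (★). For $T$ large in terms of $\ell$ and $\Xi$, some $f$ on the path has $D_f\ge c_\ell\sqrt T\log T$.

By (5.2), every link of $\mathcal T_{v'}$ has at most $C\Xi\sqrt T$ free circuits at time $nT$. So $f\notin\mathcal T_{v'}$, and hence $f\in\mathcal T_v$. ∎

### 5.3 Proof of Persistent Congestion

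*Proof of Theorem 5.1.* In §4, take
$$\tau=(0,\dots,0,1),\qquad\mathsf L=\{(-w_1,-1)\},\qquad\mathsf R=\{(-w_2,-1)\}.$$
Functionals satisfying (4.1) exist, since $w_1$ and $w_2$ are linearly independent. Take $N=\lfloor e^{cJ}\rfloor$. Let $\mathcal B$ be the set of bad cells. We show that $\mathcal B\subseteq\mathsf B(\xi)$.

Fix $v$, and write $\xi_n=\xi(v,n)$. Let $I_n$ be the indicator that both parents of $v$ are bad in window $n-1$. For a large constant $C_3$, put
$$\Sigma_n=\frac1{C_3\Xi\sqrt T\,|\mathcal T_v|}\sum_{e\in\mathcal T_v}m_e\big((n+1)T\big).$$
By (5.2), we always have $\Sigma_n\le\Sigma_{n-1}+1+\xi_n$. If $(v,n-1)$ is good, then also $\Sigma_{n-1}\le1+\xi_n$. In the situation of Lemma 5.4, we have $\Sigma_n\le\Sigma_{n-1}-2$ for large $T$. Hence every bad $(v,n)$ satisfies
$$\Sigma_n-\Sigma_{n-1}\le-2+3I_n+4\xi_n.$$

Let $(v,n)$ be bad, and let $j\ge1$ be minimal with $(v,n-j)$ good. Summing the last inequality gives
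$$0\le\Sigma_n\le1-2j+\sum_{i=0}^{j-1}(3I_{n-i}+5\xi_{n-i}).$$
So $\sum_{i=0}^{j-1}(5I_{n-i}+5\xi_{n-i})\ge j$. The indicators here concern only bad cells in windows before $n$. By induction on $n$, we get $\mathcal B\subseteq\mathsf B(\xi)$.

By Proposition 4.1, each cell is bad with probability at most $C\eta$. This is at most $\frac1{10}$ if $\eta$ was chosen small enough. Every link lies in some block, so the theorem follows. ∎

*Proof of Theorem B.* Start the torus from the full state, and let $\nu_L$ be its law averaged over the times $[0,e^{cL}]$. Lift $\nu_L$ periodically to $\mathbb Z^d$. It is translation invariant, and $\int\mathcal LF\,d\nu_L\to0$ for every local function $F$. Local functions form a core for a finite-range system with bounded rates [Lig85, Chapter I]. So any limit point $\Pi^+$ is an equilibrium.

A full link stays full for an exponential time of mean $1$. By Theorem 5.1, each link is therefore full for an expected time at least $\frac45$ in any two consecutive windows. Let $f$ be the $\Pi^+$-probability that a uniformly chosen link at the origin is full. Then $f\ge1/(3T)$.

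Under $\Pi^+$, the right side of (3.1) has mean zero. Each rerouted call takes two circuits. So, by translation invariance, the mean of $\iota_e$ averaged over the links at the origin is $2\alpha(f-\mathrm{Loss}(\Pi^+))$. It follows that
$$2\,\mathrm{Loss}(\Pi^+)\ge f-(1-\alpha)/\alpha.$$
Take $\alpha_0=6T/(6T+1)$, $b=1/(12T)$ and $K_1=T$. ∎

## 6 The Uncongested Phase: $\alpha<1$

In this section $\alpha\le1-\delta$ and $q(p)\le\delta/(20|S|)$. Constants depend only on $S$, $H$ and $\delta$. The scales $\ell$, $T$ and $\Delta$ are chosen afresh.

**Theorem 6.1.** *There is $c>0$ such that the following holds for all large $K$ and $L$. Start with every link empty. Then, for every link $e$ and every $t\le e^{cL}$,*
$$\mathbb P\big(e\text{ is full at some time in }[t,t+K]\big)\le e^{-cK}.$$

After rescaling $H$ and changing the basis of $\mathbb Z^d$, we may assume that $H(x)=x_1$. This does not change the torus. Let $\rho=\max_{s\in S}|s|_\infty$.

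Let $E_x$ be the set of links whose lower end is $x$. Call $x$ *hot* when some link of $E_x$ is full. Call $x$ *exposed* when some lower neighbour of $x$ is hot.

Consider a rerouting from $E_x$ which is not downhill. It uses exactly one link of $E_x$, and one link of $E_y$ for a higher neighbour $y$ of $x$. So, apart from downhill calls, a station which is not exposed only redistributes its own traffic.

### 6.1 Drift Away from Capacity

Let $\theta=\delta/10$ and $\beta=\delta/20$. Put
$$\Phi_x=\sum_{e\in E_x}e^{-\theta m_e},\qquad V_x=-\theta^{-1}\log\Phi_x.$$
The jumps of $V_x$ have size at most $1$, and $\min_{E_x}m_e-C\le V_x\le\min_{E_x}m_e$.

**Lemma 6.2.** *For large $K$, if $V_x\le\beta K$, then $\mathcal LV_x\ge\delta/2-3|S|\,\mathbf 1\{x\text{ is exposed}\}$.*

*Proof.* Write $I$ for the indicator. An arrival to a full link $e\in E_x$ with a choice that is not downhill increases $\Phi_x$ by at most $e^\theta-1=(e^\theta-1)e^{-\theta m_e}$. The same expression $(e^\theta-1)e^{-\theta m_e}$ is the increase caused by a directly accepted arrival to $e$.

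All other rerouted calls reach a given link of $E_x$ at rate at most $2|S|(q(p)+I)$. Therefore
$$\mathcal L\Phi_x\le\sum_{e\in E_x}e^{-\theta m_e}\Big[(e^\theta-1)\big(\alpha+\tfrac\delta{10}+2|S|I\big)-(1-e^{-\theta})(1-m_e/K)\Big].$$

The weights $\pi_e=e^{-\theta m_e}/\Phi_x$ satisfy
$$\sum_e\pi_em_e=V_x-\theta^{-1}\sum_e\pi_e\log\pi_e\le V_x+C\le\delta K/10.$$
By concavity of the logarithm, $\mathcal LV_x\ge-\mathcal L\Phi_x/(\theta\Phi_x)$. This is at least
$$(1-\theta)\big(1-\tfrac\delta{10}\big)-(1+\theta)\big(1-\tfrac{9\delta}{10}+2|S|I\big)\ge\tfrac\delta2-3|S|I.\qquad∎$$

Put $a=\beta/(12|S|)$ and $T=aK/(2\rho+2)$.

**Lemma 6.3.** *Let $K$ be large, and let $x$ be hot at time $t$. Suppose that the martingale term in (3.2) for $V_x$ has absolute value at most $\delta T/10$ on every subinterval of $[(t-K)^+,t]$. Then $x$ was exposed at some time in $[t-K,t-aK]$, and at some time in $[t-T,t)$.*

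*Proof.* We have $V_x(0)>\beta K$ and $V_x(t)\le0$. Let $s$ be the larger of $t-K$ and $\sup\{u\le t:V_x(u)>\beta K\}$. Let $\Theta(u)$ be the time for which $x$ is exposed during $[u,t]$. By Lemma 6.2 and (3.2),
$$3|S|\,\Theta(u)\ge V_x(u)+\tfrac\delta2(t-u)-\tfrac\delta{10}T\qquad(s\le u\le t).$$

Take $u=s$. Either $V_x(s)\ge\beta K-1$ or $t-s=K$. In both cases the right side is at least $\beta K/2$. So $\Theta(s)\ge2aK$, which proves the first claim.

It also shows that $t-s\ge T$. We may thus take $u=t-T$, which gives $\Theta(t-T)>0$. ∎

### 6.2 Proof of Phase Coexistence

*Proof of Theorem 6.1.* Use windows of length $T$ and cubes with $\ell=\rho$. Call the cell $(v,n)$ *hot* if some $x\in Q_v$ is hot at some time $t\in[nT,(n+1)T)$.

Choose $\Delta$, independent of $K$, so large that the following holds for all such $(x,t)$. The cells within distance $\Delta$ of $(v,n)$ cover all stations within sup-distance $2\rho^2+3\rho$ of $x$, at all non-negative times in $[t-(2\rho+1)K,t]$.

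Let $\zeta(v,n)$ be the indicator that some integral $\int\nabla_\gamma V_y\,dM^\gamma$, with $\gamma$ located in $Q_v$, has fluctuation greater than $\nu K$ in window $n$. Here $\nu>0$ is a small constant. By Lemmas 3.2 and 3.3, the associated field $\xi$ is $e^{-cK}$-sparse for large $K$.

Let $x\in Q_v$ be hot at time $t\in[nT,(n+1)T)$, and suppose that $\xi(v,n)=0$. If $\nu$ is small enough, then Lemma 6.3 can be applied $2\rho$ times in succession, each time moving to a hot lower neighbour at an earlier time. Each move lowers the height by between $1$ and $\rho$. So within $2\rho$ moves we enter a cube $Q_{v'}$ with $v'_1=v_1-1$, and we stop there.

Always using the first conclusion of the lemma, we reach a hot cell in a window $n'\le n-2\rho-2$. Always using the second, we reach a hot cell in a window $n'\ge n-2\rho$. Accordingly, let $\tau=0$ and
$$\mathsf L=\{(u,k)\in[-\Delta,\Delta]^{d+1}:u_1=-1,\ k\le-2\rho-2\},$$
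$$\mathsf R=\{(u,k)\in[-\Delta,\Delta]^{d+1}:u_1=-1,\ k\ge-2\rho\},$$
where all coordinates are integers. Then (4.1) holds with $g(u,k)=u_1$ and $h(u,k)=k-(2\rho+1)u_1$.

We have shown that a hot cell with $\xi=0$ has hot cells at offsets in both $\mathsf L$ and $\mathsf R$, and that these became hot strictly earlier. By induction on the order in which cells become hot, every hot cell lies in $\mathsf B(\xi)$. Proposition 4.1, with $N=\lfloor e^{cJ}\rfloor$, shows that each cell is hot with probability at most $Ce^{-cK}$. Finally, $[t,t+K]$ meets a bounded number of windows. ∎

*Proof of Theorem A.* Take $\alpha_0$, $b$ and $\Pi^+$ from Theorem B. Construct $\Pi^-$ in the same way as $\Pi^+$, but from the empty state. By Theorem 6.1, each link is full with $\Pi^-$-probability at most $e^{-cK}$. This bounds the loss.

For the mixing time, let $T$ be as in Theorem 5.1. Put $t_L=T\lfloor e^{c'L}\rfloor$, with $c'$ small enough for both theorems to apply. Consider the event that a given link is full at some time in $[t_L,t_L+T]$. It has probability at least $\frac9{10}$ from the full state, and at most $\frac1{10}$ from the empty state.

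Let $\bar d(t)$ be the largest total variation distance between the laws at time $t$ from two initial states. By the Markov property, $\bar d(t_L)\ge\frac45$. Since $\bar d$ is submultiplicative, $\bar d(t_L/j)\ge(\frac45)^{1/j}$. This exceeds $2\varepsilon$ for some $j=j(\varepsilon)$. In the original time units, $t_{\rm mix}(\varepsilon)\ge t_L/(jK)\ge e^{c'L/2}$ for large $L$. ∎

## 7 Fast Mixing with Trunk Reservation

Let $\alpha$ and $\sigma$ be as in Theorem C, and put $\delta=1-\alpha$. Constants may depend on $\alpha$, $\sigma$ and $S$. The arguments apply both on the torus and on $\mathbb Z^d$.

**Lemma 7.1.** *For large $K$, every initial state, every link $e$ and every $t\ge K$, we have $\mathbb P(m_e(t)=0)\le e^{-cK}$.*

*Proof.* Let $\beta=1-\delta/2$ and $\phi(m)=\sum_{0\le i<m\wedge\sigma}\beta^i$. A link with at most $\sigma$ free circuits accepts only direct calls. Once $K$ is so large that $(1-\sigma/K)\beta\ge\alpha$, it follows that
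$$\mathcal L\phi(m_f)\ge\mathbf 1\{m_f=0\}-\beta^\sigma.$$

Let $V=m_e+\sum_f\phi(m_f)$, where the sum is over the other links sharing a triangle with $e$. The hypothesis on $\sigma$ gives $2|S|\beta^\sigma\le\delta/2$. So (3.1) yields $\mathcal LV\ge\delta/2-m_e/K$.

The function $V$ has bounded jumps, which occur at a bounded rate, and $0\le V-m_e\le C$. Treat the cases $m_e\le\delta K/4$ and $m_e>\delta K/4$ separately. For a small constant $\theta>0$, we obtain
$$\mathcal Le^{-\theta V}\le-ce^{-\theta V}+Ce^{-cK}.$$
Hence $\mathbb P(m_e(t)=0)\le C\,\mathbb Ee^{-\theta V(t)}\le C(e^{-ct}+e^{-cK})$. ∎

*Proof of Theorem C.* Take two initial states which differ by one call, on a route $r$. Couple the two processes by using the same arrivals, choices $z$ and holding times. Consider a route $r'$ for calls to the link $e$.

The two copies agree on $r'$ at time $K^2$ unless, in one of them, either

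- a call arrives to $e$ while it is full during $[K,K^2]$; or
- a call present on $r'$ at time $K$ lasts until time $K^2$.

By Lemma 7.1, the probability of disagreement is at most $2K^2e^{-cK}+2Ke^{-(K-1)}$.

A disagreement can spread only at an arrival, and only by a bounded distance. So it travels further than $Ci$ by time $K^2$ with probability at most $(CK^2)^i/i!$. This is at most $e^{-i}$ once $i$ exceeds a large multiple of $K^2$.

Each route carries at most $K$ calls. Combining the two bounds, the expected difference on $r'$ at time $K^2$ is at most some $\lambda(r,r')$, independent of the initial states, with $\sum_{r'}\lambda(r,r')\le e^{-cK}$ for large $K$.

For a continuous function $F$, let $\partial_rF$ be the largest absolute change in $F$ caused by removing one call from $r$. Put $\|F\|=\sum_r\partial_rF$. Any two states can be compared through their coordinatewise minimum. So the oscillation of $F$ is at most $K\|F\|$, and the semigroup $(P_t)$ satisfies
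$$\|P_{K^2}F\|\le e^{-cK}\|F\|.$$

On $\mathbb Z^d$, the oscillation of $P_tF$ therefore tends to $0$ for every local $F$. A stationary law exists by compactness, so it is unique and attracts every initial state.

On the torus, every indicator function has $\|F\|\le CL^d$. So the distance from stationarity at time $jK^2$ is at most $CKL^de^{-cKj}$. This is time $jK$ in the original units, which gives $t_{\rm mix}(\varepsilon)\le C\log L$ for large $L$. ∎

## References

[AN84] M. Aizenman and C. M. Newman (1984). Tree graph inequalities and critical behavior in percolation models. *J. Statist. Phys.* **36**.

[Ana91] V. Anantharam (1991). A mean field limit for a lattice caricature of dynamic routing in circuit switched networks. *Ann. Appl. Probab.* **1**, 481–503.

[BD97] R. Bubley and M. Dyer (1997). Path coupling: a technique for proving rapid mixing in Markov chains. *Proc. 38th FOCS*.

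[BG85] C. H. Bennett and G. Grinstein (1985). Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems. *Phys. Rev. Lett.* **55**.

[BL13] G. Brightwell and M. Luczak (2013). A fixed-point approximation for a routing model in equilibrium. Preprint.

[BS88] P. Berman and J. Simon (1988). Investigations of fault-tolerant networks of computers. *Proc. 20th STOC*.

[CH91] J.-P. Crametz and P. J. Hunt (1991). A limit result respecting graph structure for a fully connected loss network with alternative routing. *Ann. Appl. Probab.* **1**.

[Gác21] P. Gács (2021). A new version of Toom's proof. arXiv:2105.05968.

[GHK90] R. J. Gibbens, P. J. Hunt and F. P. Kelly (1990). Bistability in communication networks. *Disorder in Physical Systems*, Oxford University Press, 113–127.

[GM93] C. Graham and S. Méléard (1993). Propagation of chaos for a fully connected loss network with alternate routing. *Stochastic Process. Appl.* **44**.

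[Har60] T. E. Harris (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56**.

[Kel91] F. P. Kelly (1991). Loss networks. *Ann. Appl. Probab.* **1**, 319–378.

[Lig85] T. M. Liggett (1985). *Interacting Particle Systems*. Springer.

[LSS97] T. M. Liggett, R. H. Schonmann and A. M. Stacey (1997). Domination by product measures. *Ann. Probab.* **25**.

[MR18] D. Martirosyan and P. Robert (2018). The equilibrium states of large networks of Erlang queues. arXiv:1811.04763.

[Ole22] S. Olesker-Taylor (2022). Metastability in loss networks with dynamic alternative routing. *Ann. Appl. Probab.* **32**, 1362–1399. arXiv:2008.08691.

[RSZM02] K. Ramanan, A. Sengupta, I. Ziedins and P. Mitra (2002). Markov random field models of multicasting in tree networks. *Adv. in Appl. Probab.* **34**, 58–84.

[RW88] M. I. Reiman and R. J. Williams (1988). A boundary property of semimartingale reflecting Brownian motions. *Probab. Theory Related Fields* **77**.

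[SST22] J. M. Swart, R. Szabó and C. Toninelli (2022). Peierls bounds from Toom contours. arXiv:2202.10999.

[Too80] A. L. Toom (1980). Stable and attractive trajectories in multicomponent systems. *Multicomponent Random Systems*, Dekker.

[ZZ09] S. Zachary and I. Ziedins (2009). Loss networks. arXiv:0903.0640.
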